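\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\e}{{\rm e}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title[Complex oscillatory integrals and the $H$ functional]{Complex oscillatory integrals and the $H$ functional: \\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wright's bound $|I_{\phi}(f)| \le C_{d,n,\phi} H_{f,\phi}^{-2}$ for oscillatory integrals whose phase $f$ is a complex polynomial of degree $d$ in $n$ variables. It consists of one application of Green's identity and one change of variables in the plane. When $n=1$, the proof also gives the optimal growth of the constant in $d$.
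\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real phase with $|f^{(k)}|\ge 1$ on an interval, $k\ge 2$, obeys van der Corput's bound $|\int_a^b e^{2\pi i\lambda f(x)}dx| \le C_k|\lambda|^{-1/k}$, with a constant that does not see $f$; see \cite[Chapter VIII]{Stein}. Over the complex field one replaces $e^{2\pi i x}$ by the character $\e(x+iy) = e^{2\pi i(x+y)}$ and studies
$$
I_{\phi}(f) \ = \ \int_{\C^n} \e(f(z))\,\phi(z)\,dz, \qquad \phi\in C^{\infty}_c(\C^n),
$$
where $dz$ is Lebesgue measure on $\C^n\simeq\R^{2n}$. The expected decay is now $|\lambda|^{-2/k}$. Wright \cite{W} showed that no uniform bound of this strength holds for general holomorphic phases, but that one does hold for polynomials. His result is expressed through the functional
$$
H_{f,\phi} \ = \ \inf_{z\in\supp(\phi)} H_f(z), \qquad
H_f(z) \ = \ \max_{|\alpha|\ge 1}\,\bigl|\partial^{\alpha}f(z)/\alpha!\bigr|^{1/|\alpha|}.
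$$

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{main}
Let $f\in\C[X_1,\ldots,X_n]$ have degree at most $d$ and let $\phi\in C^{\infty}_c(\C^n)$. Then
$$
|I_{\phi}(f)| \ \le \ C_{d,n,\phi}\ H_{f,\phi}^{-2}.
$$
\end{theorem}

If $|\partial^{\alpha}f|\ge\mu$ on $\supp(\phi)$ for some $\alpha\ne0$, then $H_{\lambda f,\phi}\ge|\mu\lambda/\alpha!|^{1/|\alpha|}$. So the theorem contains the complex van der Corput bound $|I_{\phi}(\lambda f)|\lesssim_{d,n,\phi}|\mu\lambda|^{-2/|\alpha|}$.

The real counterpart of Theorem \ref{main}, with exponent $-1$, is due to Arkhipov, Chubarikov and Karatsuba \cite{ACK}. The proof in \cite{W} has two parts. First, a higher order Hensel lemma and a case analysis place sublevel sets near the zeros of a polynomial and its derivatives. Second, $\supp(\phi)$ is covered by balls of varying radii, nonstationary phase is applied ball by ball, and the results are summed over two dyadic parameters. Fraser's extension to number fields \cite{F} follows this outline and quotes the first part. Hickman and Srivastava \cite[Section 3]{HS} report a further proof of the one-variable bound, valid over local fields, by Dall'Ara and Wright; we have not seen that work.

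Our purpose is to prove Theorem \ref{main} without locating any zeros, and without coverings or dyadic sums. We use two facts: the phase ${\rm Re}f+{\rm Im}f$ is harmonic, and a polynomial of degree $d\ge1$ in one variable takes each value at most $d$ times. The argument also gives the following refinement in one variable.

\begin{proposition}\label{one-variable}
There is an absolute constant $C$ such that
$$
|I_{\phi}(f)| \ \le \ C\,d\ \|D^2\phi\|_{L^1(\C)}\ H_{f,\phi}^{-2}
$$
for every $f\in\C[X]$ of degree $d\ge1$ and every $\phi\in C^{\infty}_c(\C)$. The factor $d$ cannot be replaced by $o(d)$.
\end{proposition}

The individual ingredients are known. The integral in Lemma \ref{area} is the spherical area of Ahlfors--Shimizu theory \cite[Chapter 1]{Hayman}. Splitting according to the size of the gradient, and descending through the derivatives until one is small and the next is large, both come from the classical proof of van der Corput's lemma. The statement of Proposition \ref{sublevel}, and the idea of applying local sublevel set bounds to the first derivatives of $f$, are Wright's. In the real setting, Greenblatt \cite{G} likewise controls oscillatory integrals by non-oscillatory integrals involving $|f''|/|f'|^2$. What we add is the observation that, if one integrates by parts with the Laplacian, both the stationary and the nonstationary contributions are spherical areas.

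\subsection*{Structure of the paper}
Section \ref{illustration} is motivation and is not used later. Sections \ref{sublevel-section} and \ref{proof} contain the whole proof of Theorem \ref{main}. Proposition \ref{one-variable} is proved in Section \ref{sharpness}.

\subsection*{Notation}
We write $\partial_j=\partial/\partial z_j$ and $\partial f=(\partial_1f,\ldots,\partial_nf)$ for complex derivatives, and $D$ and $\Delta$ for the real gradient and the Laplacian on $\R^{2n}$. Norms of vectors and matrices are euclidean. The $j$th unit multi-index is $e_j$, and $\B^n_R=\{z\in\C^n:|z|\le R\}$. Finally $A\lesssim B$ means $A\le CB$, with subscripts showing what $C$ may depend on.

\section{An illustration}\label{illustration}

Let $f$ be a real polynomial of degree $d$ in one variable. On the set where $|f'|\ge H$, one integration by parts produces $|f''|/|f'|^2$, and the substitution $t=f'(x)$ gives
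$$
\int_{|f'|\ge H}\frac{|f''(x)|}{|f'(x)|^2}\,dx \ \le \ d\int_{|t|\ge H}\frac{dt}{t^2} \ = \ \frac{2d}{H}.
$$
Read this way, the estimate counts preimages and makes no use of the order of $\R$. For a complex polynomial the substitution $w=f'(z)$ has Jacobian $|f''|^2$, so the matching inequality is
$$
\int_{|f'|\ge H}\frac{|f''(z)|^2}{|f'(z)|^4}\,dz \ \le \ d\int_{|w|\ge H}\frac{dw}{|w|^4} \ = \ \frac{\pi d}{H^2}.
$$
This has the decay we want. To reach this integrand we must integrate by parts twice, which would normally bring in $f'''$ as well. The Laplacian avoids that: $\Delta\,\e(f)$ is a constant multiple of $|f'|^2\e(f)$, and $\Delta|f'|^{-2}=4|f''|^2/|f'|^4$.

\section{Complex sublevel set bounds}\label{sublevel-section}

The following lemma is the only estimate we need for polynomials.

\begin{lemma}\label{area}
If $g\in\C[X_1,\ldots,X_n]$ has degree at most $d$, then for $1\le j\le n$ and $R>0$,
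$$
\int_{\B^n_R}\frac{|\partial_jg|^2}{(1+|g|^2)^2}\,dz \ \le \ \pi^n d\,R^{2n-2}.
$$
\end{lemma}

\begin{proof}
Freeze all variables but $z_j$, and call the resulting polynomial $p$. If $p$ is constant, the integrand vanishes. Otherwise $p:\C\to\C$ is at most $d$-to-one and has real Jacobian $|p'|^2$, so the change of variables formula gives
$$
\int_{\C}\frac{|p'(z_j)|^2}{(1+|p(z_j)|^2)^2}\,dz_j \ \le \ d\int_{\C}\frac{dw}{(1+|w|^2)^2} \ = \ \pi d.
$$
Now integrate each of the other $n-1$ variables over the disc of radius $R$.
\end{proof}

As a consequence we recover the local sublevel set bound of \cite[Proposition 5.1]{W}.

\begin{proposition}\label{sublevel}
If $g\in\C[X_1,\ldots,X_n]$ has degree at most $d$, then for all $H,R>0$,
$$
\bigl|\{z\in\B^n_R:\ |g(z)|\le1,\ H_g(z)\ge H\}\bigr| \ \lesssim_{d,n} \ R^{2n-2}H^{-2}.
$$
\end{proposition}

\begin{proof}
Put $h_{\beta}=\partial^{\beta}g/(\beta!\,H^{|\beta|})$, so that $h_0=g$, and let $z$ lie in the set. Since $H_g(z)\ge H$, we have $|h_{\alpha}(z)|\ge1$ for some $\alpha\ne0$. Take such an $\alpha$ of least order and write $\alpha=\beta+e_j$. Then $|h_{\beta}(z)|\le1$, by minimality if $\beta\ne0$ and by hypothesis if $\beta=0$. Also $\partial_jh_{\beta}=(\beta_j+1)H\,h_{\alpha}$. Hence
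$$
\frac{|\partial_jh_{\beta}(z)|^2}{(1+|h_{\beta}(z)|^2)^2} \ \ge \ \frac{(\beta_j+1)^2H^2}{4}
$$
for some $j$ and some $\beta$ with $|\beta|<d$. By Chebyshev's inequality and Lemma \ref{area}, the set has measure at most
\begin{equation}\label{explicit}
4\pi^n d\,R^{2n-2}H^{-2}\sum_{|\beta|<d}\ \sum_{j=1}^n(\beta_j+1)^{-2}.
\end{equation}
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Let $H=H_{f,\phi}$, which we may assume is positive, and choose $R$ with $\supp(\phi)\subseteq\B^n_R$. Set
$$
G \ = \ (g_1,\ldots,g_n) \ = \ H^{-1}\partial f.
$$
The function $\Phi={\rm Re}f+{\rm Im}f$ is harmonic, and $|D\Phi|^2=2|\partial f|^2$ by the Cauchy--Riemann equations. Since $\e(f)=e^{2\pi i\Phi}$, it follows that
\begin{equation}\label{eigen}
\Delta\,\e(f) \ = \ \bigl(2\pi i\,\Delta\Phi-4\pi^2|D\Phi|^2\bigr)\,\e(f) \ = \ -8\pi^2H^2\,|G|^2\,\e(f).
\end{equation}
Fix a smooth $\chi:\C^n\to[0,1]$ which equals $1$ near the origin and vanishes for $|w|\ge1$, and let $m(w)=(1-\chi(w))/|w|^2$. Then $m$ is smooth and $1=\chi(G)+|G|^2m(G)$. We insert this identity in $I_{\phi}(f)$, use \eqref{eigen}, and move $\Delta$ onto the compactly supported function $\phi\,m(G)$ by Green's identity:
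\begin{equation}\label{identity}
I_{\phi}(f) \ = \ \int_{\C^n}\e(f)\,\phi\,\chi(G)\,dz \ - \ \frac{1}{8\pi^2H^2}\int_{\C^n}\e(f)\,\Delta\bigl[\phi\,m(G)\bigr]\,dz.
\end{equation}
Both integrals will be estimated in absolute value.

\subsection*{The first integral}
The integrand vanishes outside
$$
E \ = \ \{z\in\supp(\phi):\ |G(z)|<1\}.
$$
Let $z\in E$. As $H_f(z)\ge H$, there is an $\alpha\ne0$ with $|\partial^{\alpha}f(z)/\alpha!|\ge H^{|\alpha|}$, and $|\alpha|\ge2$ because $|\partial f(z)|<H$. Write $\alpha=\gamma+e_k$ with $\gamma\ne0$. Then
$$
|\partial^{\gamma}g_k(z)/\gamma!| \ = \ \alpha_k\,H^{-1}\,|\partial^{\alpha}f(z)/\alpha!| \ \ge \ H^{|\gamma|}.
$$
Thus $|g_k(z)|\le1$ and $H_{g_k}(z)\ge H$. Proposition \ref{sublevel}, applied to $g_1,\ldots,g_n$, gives $|E|\lesssim_{d,n}R^{2n-2}H^{-2}$, and the first integral is at most $\|\phi\|_{\infty}|E|$.

\subsection*{The second integral}
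Since $m$ is smooth and equals $|w|^{-2}$ for $|w|\ge1$,
$$
|m(w)|\lesssim_n1,\qquad |Dm(w)|\lesssim_n(1+|w|^2)^{-1},\qquad |D^2m(w)|\lesssim_n(1+|w|^2)^{-2}.
$$
The real components $u_1,\ldots,u_{2n}$ of $G$ are harmonic, so no terms $\Delta u_a$ appear in the chain rule:
$$
D[m(G)] \ = \ \sum_a m_a(G)\,Du_a,\qquad \Delta[m(G)] \ = \ \sum_{a,b}m_{ab}(G)\,Du_a\cdot Du_b.
$$
Here subscripts on $m$ denote real partial derivatives. With $\rho=|DG|/(1+|G|^2)$, these two expressions are $\lesssim_n\rho$ and $\lesssim_n\rho^2$ respectively. Therefore
\begin{equation}\label{pointwise}
\bigl|\Delta[\phi\,m(G)]\bigr| \ \lesssim_n \ |\Delta\phi|+|D\phi|\,\rho+|\phi|\,\rho^2 \ \lesssim_n \ \|\phi\|_{C^2}\,(1+\rho^2)\,{\bf 1}_{\B^n_R}.
\end{equation}
Finally $|DG|^2=2\sum_{j,k}|\partial_jg_k|^2$ and $|G|\ge|g_k|$, so Lemma \ref{area} gives
\begin{equation}\label{rho}
\int_{\B^n_R}\rho^2\,dz \ \le \ 2\sum_{j,k=1}^n\int_{\B^n_R}\frac{|\partial_jg_k|^2}{(1+|g_k|^2)^2}\,dz \ \le \ 2n^2\pi^n d\,R^{2n-2}.
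\end{equation}

Returning to \eqref{identity}, we conclude that
$$
|I_{\phi}(f)| \ \lesssim_{d,n} \ (R^{2n}+R^{2n-2})\,\|\phi\|_{C^2}\,H^{-2},
$$
which proves Theorem \ref{main}. \qed

\section{The case $n=1$: proof of Proposition \ref{one-variable}}\label{sharpness}

\subsection*{The upper bound}
When $n=1$, the sum in \eqref{explicit} is at most $\pi^2/6$, so $|E|\le21\,d\,H^{-2}$. Letting $R\to\infty$ in \eqref{rho} gives $\|\rho\|_2^2\le2\pi d$. Hence \eqref{identity}, the first inequality in \eqref{pointwise} and the Cauchy--Schwarz inequality yield
$$
|I_{\phi}(f)| \ \lesssim \ H^{-2}\bigl(d\,\|\phi\|_{\infty}+\sqrt{d}\,\|D\phi\|_2+\|\Delta\phi\|_1\bigr).
$$
Each of the three norms is $\lesssim\|D^2\phi\|_1$. Indeed, integrating $\phi_{xy}$ over a quadrant shows that $\|\phi\|_{\infty}\le\|\phi_{xy}\|_1$, and $\|D\phi\|_2^2=-\int\overline{\phi}\,\Delta\phi\le\|\phi\|_{\infty}\|\Delta\phi\|_1$.

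\subsection*{Sharpness}
Fix $\phi$ equal to $1$ near the closed unit disc, and let $f(z)=z^d/d-z$ with $d\ge2$. The critical points of $f$ are the $d-1$ roots of $\zeta^{d-1}=1$, and $|f''(\zeta)|=d-1$. At each of them the Hessian of $\Phi$ has determinant $-2(d-1)^2$, and hence signature zero. By the stationary phase formula \cite[Theorem 7.7.5]{Hormander},
$$
I_{\phi}(\lambda f) \ = \ \frac{1}{\sqrt2\,(d-1)\,\lambda}\sum_{\zeta}\e(\lambda f(\zeta)) \ + \ O_{d,\phi}(\lambda^{-2})\qquad{\rm as}\ \lambda\to+\infty.
$$
Dirichlet's simultaneous approximation theorem provides a sequence $\lambda\to\infty$ along which every $\e(\lambda f(\zeta))$ tends to $1$. Along it, $\lambda I_{\phi}(\lambda f)\to1/\sqrt2$.

On the other hand, $|f''|\ge(d-1)/2$ in a neighbourhood of the critical points, and $|f'|$ is bounded below outside this neighbourhood. So $H_{\lambda f,\phi}^2\ge\lambda(d-1)/4$ for large $\lambda$, and
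$$
\limsup_{\lambda\to\infty}\ H_{\lambda f,\phi}^2\,|I_{\phi}(\lambda f)| \ \ge \ \frac{d-1}{4\sqrt2}.
$$
Since $\phi$ does not depend on $d$, this completes the proof. \qed

\medskip

{\bf Remark}: A remark in \cite[Section 11]{W} describes the dependence of $C_{d,n,\phi}$ on $\phi$ through a second functional $J$. We do not reprove that remark. It is used in \cite[Section 19]{W}, with $n=1$, to obtain uniform constants for cut-offs which are differences of two translated and dilated copies of fixed bump functions. Proposition \ref{one-variable} gives this uniformity directly, because $\|D^2\phi\|_{L^1(\C)}$ is unchanged when $\phi(z)$ is replaced by $\phi(az+b)$, $a\ne0$.

\end{document}
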